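\documentclass[onecolumn,10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\bfc}{{\boldsymbol c}}
\newcommand{\bfp}{{\boldsymbol p}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\state}[1]{\langle #1\rangle_2}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Endurance-Limited Memories: A Short Proof of the Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
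\maketitle

\begin{abstract}
An \emph{endurance-limited memory} (\emph{ELM}) code stores $t$ successive messages in binary cells, none of which may change more than $\ell$ times. Chee, Horovitz, Vardy, Vu, and Yaakobi found the capacity region when the encoder knows how often each cell has changed. The region does not depend on what the decoder knows about the past, nor on whether a small error is allowed, and its maximum sum-rate is $\log\sum_{i=0}^{\ell}\binom ti$. We give a short, self-contained proof of these results. It describes the region by the conditional entropies of a random binary word of length $t$ and weight at most $\ell$. The direct part is one union bound and uses no component codes. The converse is Fano's inequality followed by a coupling that lowers all programming probabilities to at most $1/2$. The maximum sum-rate and the recursive form of the region are then read off from this description.
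\end{abstract}

\section{Introduction}
The cells of a resistive memory wear out as they are switched. To limit this wear, Chee \emph{et al.}~\cite{CHVVY22} introduced \emph{endurance-limited memory} (\emph{ELM}) codes, in which $t$ messages are written one after another and every cell is switched at most $\ell$ times in total. The case $\ell=1$ is the \emph{write-once memory} (\emph{WOM}) of Rivest and Shamir~\cite{RS82}.

The main result of~\cite{CHVVY22} concerns the \emph{encoder informed all} (\emph{EIA}) models, in which the encoder knows how many times each cell has been switched. There are three such models. Besides the new content of the memory, the decoder may be given the previous switch counts (DIA), the previous content (DIP), or nothing (DU). All three have the same capacity region, for zero error and for $\epsilon$-error. This paper gives a simpler proof of that result.

Take $t=3$ and $\ell=2$, and record for one cell the writes on which it is switched. This \emph{history} $(X_1,X_2,X_3)$ can be any binary word except $111$. We will see that a rate triple is achievable exactly when it is dominated by
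\[
\big(H(X_1),\ H(X_2|X_1),\ H(X_3|X_1,X_2)\big)
\]
for some distribution on these seven words. The three entries add up to $H(X_1,X_2,X_3)$, so the maximum sum-rate is $\log 7$. Three of the seven words begin with $1$, which explains the optimal first-write probability $3/7$ found in~\cite{CHVVY22}.

Section~\ref{sec:def} fixes the models and compares the proof with earlier work. Section~\ref{sec:EIA} contains the statements and all proofs, and Section~\ref{sec:conc} concludes.

\section{Definitions and Preliminaries}\label{sec:def}
We follow the notation of~\cite{CHVVY22}. Thus $[a]=\{0,\ldots,a-1\}$, logarithms are to base $2$, and $h$ is the binary entropy function. We abbreviate $(X_1,\ldots,X_{j-1})$ to $X_{<j}$. The integers $t\ge1$ and $\ell\ge0$ are fixed, and all rates are nonnegative.

The memory has $n$ cells. Its \emph{count vector} $\bfv\in[\ell+1]^n$, initially zero, lists how many times each cell has been programmed (switched). Its \emph{state} is the binary vector $\state{\bfv}=\bfv\bmod 2$. A write is described by a \emph{program vector} $\bfx\in[2]^n$, and it is \emph{legal} if $\bfv+\bfx\in[\ell+1]^n$. It leads to the count vector $\bfv+\bfx$ and the state $\state{\bfv}\oplus\bfx$. For a given $\bfv$, the program vector and the new state determine each other.

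\begin{definition}
Let $Y\in\{IA,IP,U\}$. An $[n,t,\ell;M_1,\ldots,M_t]^{EIA:DY}$ \emph{ELM code} has an encoder $\cE_j$ and a decoder $\cD_j$ for each $1\le j\le t$. The encoder maps a message $m\in[M_j]$ and the current count vector $\bfv$ to a new state $\bfc$ that can be reached by a legal write. The decoder estimates $m$ from $(\bfc,\bfv)$ if $Y=IA$, from $(\bfc,\state{\bfv})$ if $Y=IP$, and from $\bfc$ alone if $Y=U$. Error probabilities are computed for independent, uniformly distributed messages.
\end{definition}

A tuple $\bfR=(R_1,\ldots,R_t)$ is \emph{$\epsilon$-error achievable} if for every $\epsilon>0$ there is a code that, on every write $j$, has rate $\frac1n\log M_j\ge R_j-\epsilon$ and error probability at most $\epsilon$. It is \emph{zero-error achievable} if the codes can be chosen to make no errors. The sets of such tuples are the capacity regions $\cC_{t,\ell}^{EIA:DY,\epsilon}$ and $\cC_{t,\ell}^{EIA:DY,z}$. A decoder may ignore side information, so for all $Y$ and $g\in\{z,\epsilon\}$,
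\begin{equation}\label{eq:trivial}
\cC_{t,\ell}^{EIA:DU,z}\subseteq\cC_{t,\ell}^{EIA:DY,g}\subseteq\cC_{t,\ell}^{EIA:DIA,\epsilon}.
\end{equation}

Apart from the elementary rules for entropy, we use two textbook facts~\cite{CT06}. By Fano's inequality, if $S\in[M]$ can be guessed from $W$ with error probability at most $\epsilon\le1/2$, then $H(S|W)\le h(\epsilon)+\epsilon\log M$. By Stirling's formula, for fixed $p\in[0,1]$ and all integers $a\ge0$,
\begin{equation}\label{eq:stirling}
\log\binom{a}{\lfloor pa\rfloor}=a\,h(p)+O(\log(a+2)).
\end{equation}

\subsection{Related Work}
The only earlier proof of the ELM capacity theorem that we know of is the one in~\cite{CHVVY22}. Its direct part simulates each write by a two-write WOM code over an alphabet of up to $2\ell+1$ letters. These component codes are imported from Shpilka~\cite{Sh14}, who builds them from pairwise independent hash functions and the leftover hash lemma, storing the index of the hash function in extra cells. The converse of~\cite{CHVVY22} applies Fano's inequality and passes to a random cell. The sum-rate is obtained from a recursive form of the region, proved by two inductions, together with a further induction and the known sum-rate of WOM.

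The closest general result is due to Fu and Han Vinck~\cite{FH99}. For WOM with transitions given by a directed acyclic graph, they express the capacity region by conditional entropies and the maximum sum-rate by a count of cell trajectories. In their model the decoder reads the level of each cell, whereas here it reads only the parity. Related models are studied in~\cite{HY17,KMM18,CKVVY19}.

Several ingredients below come from this literature. Decoding by a random labeling of the states is a classical device for memories with an informed encoder~\cite{RS82,H85,AZ89,KH94,FH99}. The use of Fano's inequality and a random cell is standard and follows~\cite{CHVVY22}. The description by histories is in the spirit of~\cite{FH99}, and histories are already counted in~\cite{CHVVY22} to bound the sum-rate from above.

\subsection{Our Contribution}
The capacity region and the sum-rate are those of~\cite{CHVVY22}. What we contribute is the proof, which is shorter for two reasons.

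First, we label the binary states directly. The union bound runs over the count vectors, but the labels do not depend on them. Hence it costs nothing that the decoder sees only parities, and the larger alphabet, the component codes, and the hashing all disappear.

Second, one coupling (Lemma~\ref{lem:cap}) turns an arbitrary distribution on histories into programming probabilities that depend only on the count and are at most $1/2$. The converse therefore needs no bookkeeping of counts, and the sum-rate needs no optimization. The coupling also supplies a step that is not discussed in the converse of~\cite{CHVVY22}: the region allows only probabilities up to $1/2$, but those induced by a code may be larger (see Remark~\ref{rem:cap}). Couplings through common uniform variables are standard, but we have not seen one used for this purpose.

Theorems~\ref{thm:cap}, \ref{thm:rec}, and~\ref{thm:sum} below contain Theorems~2, 3, and~4 of~\cite{CHVVY22}, in the numbering of the arXiv version. Proposition~\ref{prop:poly}, which is not needed for them, shows that polynomial-time encoding and decoding are retained.

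\section{The EIA Models}\label{sec:EIA}
Call an array $\bfp=(p_{j,i})$, $1\le j\le t$, $i\in[\ell+1]$, \emph{admissible} if $0\le p_{j,i}\le1/2$ and $p_{j,\ell}=0$ for all $j$ and $i$. The entry $p_{j,i}$ is the probability that a cell of count $i$ is programmed on the $j$-th write. The distribution of the count after $j$ writes is given by $Q_{0,0}=1$, $Q_{0,i}=0$ for $i>0$, and
\begin{equation}\label{eq:Q}
Q_{j,i}=Q_{j-1,i}(1-p_{j,i})+Q_{j-1,i-1}\,p_{j,i-1},
\end{equation}
where the last term is absent for $i=0$. The region of~\cite{CHVVY22} is
\[
\cC_{t,\ell}=\big\{\bfR:\ \text{for some admissible }\bfp,\ R_j\le r_j(\bfp)\text{ for all }j\big\},
\qquad
r_j(\bfp)=\sum_{i=0}^{\ell}Q_{j-1,i}\,h(p_{j,i}).
\]
(The terms with $i\ge\min\{\ell,j\}$ vanish and are omitted there.)

Let $\cB_{t,\ell}$ be the set of binary words of length $t$ and weight at most $\ell$. A \emph{random history} is a random word $X=(X_1,\ldots,X_t)\in\cB_{t,\ell}$ with any distribution. Put
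\[
\cH_{t,\ell}=\big\{\bfR:\ \text{for some random history }X,\ R_j\le H(X_j|X_{<j})\text{ for all }j\big\}.
\]

\begin{theorem}\label{thm:cap}
For all $Y\in\{IA,IP,U\}$ and $g\in\{z,\epsilon\}$,
\[
\cC_{t,\ell}^{EIA:DY,g}=\cC_{t,\ell}=\cH_{t,\ell}.
\]
\end{theorem}
\begin{IEEEproof}
We have the cycle of inclusions
\[
\cC_{t,\ell}\subseteq\cC_{t,\ell}^{EIA:DU,z}\subseteq\cC_{t,\ell}^{EIA:DY,g}\subseteq\cC_{t,\ell}^{EIA:DIA,\epsilon}\subseteq\cH_{t,\ell}\subseteq\cC_{t,\ell}.
\]
The first is Lemma~\ref{lem:direct} in Subsection~\ref{sub:direct}, the next two are~\eqref{eq:trivial}, the fourth is Lemma~\ref{lem:converse} in Subsection~\ref{sub:converse}, and the last is Lemma~\ref{lem:cap}.
\end{IEEEproof}

\begin{lemma}\label{lem:cap}
$\cH_{t,\ell}\subseteq\cC_{t,\ell}$. Moreover, $\cH_{t,\ell}$ is unchanged if only histories with $\Pr(X_1=1)\le1/2$ are allowed.
\end{lemma}
\begin{IEEEproof}
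Let $X$ be a random history and let $\pi_j=\Pr(X_j=1\,|\,X_{<j})$, a function of $X_{<j}$. Generate $X$ bit by bit from independent uniform variables $U_1,\ldots,U_t\in[0,1)$, and generate a second word $\widetilde X$ alongside it:
\[
X_j=\mathbf 1\{U_j<\pi_j\},\qquad
\widetilde X_j=\mathbf 1\{U_j<q_j\},\qquad\text{where } q_j=\min\{\pi_j,1/2\}.
\]
Since $\widetilde X_j\le X_j$, the word $\widetilde X$ is also a random history. Both $q_j$ and $\widetilde X_{<j}$ are functions of $U_{<j}$, and $\Pr(\widetilde X_j=1\,|\,U_{<j})=q_j$. Let $Z_j=\widetilde X_1+\cdots+\widetilde X_j$, with $Z_0=0$, and define
\[
p_{j,i}=\Pr(\widetilde X_j=1\,|\,Z_{j-1}=i)=\Ex[\,q_j\,|\,Z_{j-1}=i\,],
\]
or $p_{j,i}=0$ if $\Pr(Z_{j-1}=i)=0$. This array is admissible, because $q_j\le1/2$ and $Z_j\le\ell$. By the law of total probability, the numbers $\Pr(Z_j=i)$ obey~\eqref{eq:Q}, so they equal $Q_{j,i}$. Conditioning reduces entropy and $h$ is largest at $1/2$, so
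\[
r_j(\bfp)=H(\widetilde X_j|Z_{j-1})\ge H(\widetilde X_j|\widetilde X_{<j})\ge H(\widetilde X_j|U_{<j})=\Ex\,h(q_j)\ge\Ex\,h(\pi_j)=H(X_j|X_{<j}).
\]
This proves the inclusion. It also shows that $X$ may be replaced by $\widetilde X$, for which $\Pr(\widetilde X_1=1)\le1/2$.
\end{IEEEproof}

\begin{remark}\label{rem:cap}
It would not suffice to truncate the entries of an array one at a time. For $t=3$ and $\ell=2$, the values $p_{1,0}=1$, $p_{2,0}=0$, $p_{2,1}=1/2$ give $r_2=1$, and lowering $p_{1,0}$ to $1/2$ gives $r_2=1/2$. In the coupling, a cell whose programming was canceled carries on as if it had been programmed. Here this raises $p_{2,0}$ to $1/2$ and keeps $r_2=1$.
\end{remark}

We turn to the recursive form of the region. Let $\widehat\cC_{t,0}=\{\mathbf 0\}$, and let $\widehat\cC_{t,\ell}=[0,1]^t$ for $\ell\ge t$. For $t>\ell\ge1$, let $\widehat\cC_{t,\ell}$ consist of all $\bfR$ such that
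\[
R_1\le h(p)\qquad\text{and}\qquad R_j\le pR_j'+(1-p)R_j''\quad(2\le j\le t)
\]
for some $p\in[0,1/2]$, $(R_2',\ldots,R_t')\in\widehat\cC_{t-1,\ell-1}$, and $(R_2'',\ldots,R_t'')\in\widehat\cC_{t-1,\ell}$.

\begin{theorem}\label{thm:rec}
$\widehat\cC_{t,\ell}=\cC_{t,\ell}$.
\end{theorem}
\begin{IEEEproof}
We check that $\cH_{t,\ell}$ obeys the same recursion. For $\ell=0$ the only history is zero, and for $\ell\ge t$ the bits may be independent and uniform. This gives the boundary values. Otherwise, a random history is specified by $p=\Pr(X_1=1)$ and by the distributions of $(X_2,\ldots,X_t)$ given $X_1=1$ and given $X_1=0$. These are arbitrary distributions on $\cB_{t-1,\ell-1}$ and on $\cB_{t-1,\ell}$, and by Lemma~\ref{lem:cap} we may require $p\le1/2$. Finally, $H(X_1)=h(p)$, and for $j\ge2$,
\[
H(X_j|X_{<j})=p\,H(X_j|X_2,\ldots,X_{j-1},X_1=1)+(1-p)\,H(X_j|X_2,\ldots,X_{j-1},X_1=0).
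\]
\end{IEEEproof}

Write $b_{s,k}=\sum_{i=0}^{k}\binom si$ for the number of binary words of length $s$ and weight at most $k$, with $b_{s,-1}=0$.

\begin{theorem}\label{thm:sum}
In every EIA model, the maximum of $R_1+\cdots+R_t$ over the capacity region is
\[
\cR^{EIA}_{t,\ell}=\log\sum_{i=0}^{\ell}\binom ti .
\]
It is attained by the admissible array $p_{j,i}=b_{t-j,\ell-i-1}/b_{t-j+1,\ell-i}$. In particular, $p_{1,0}=b_{t-1,\ell-1}/b_{t,\ell}$.
\end{theorem}
\begin{IEEEproof}
By the chain rule, $\sum_jH(X_j|X_{<j})=H(X)\le\log|\cB_{t,\ell}|$, with equality for uniform $X$. By Theorem~\ref{thm:cap}, this gives the value of the maximum.

A prefix of length $j-1$ and weight $i$ has $b_{t-j+1,\ell-i}$ completions to a history, and $b_{t-j,\ell-i-1}$ of them have $X_j=1$. So for uniform $X$ the probability that $X_j=1$ given such a prefix is the stated $p_{j,i}$, and $r_j(\bfp)=H(X_j|X_{<j})$. The array is admissible since $b_{s,-1}=0$ and $b_{s+1,k}=b_{s,k}+b_{s,k-1}\ge2b_{s,k-1}$.
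\end{IEEEproof}

\begin{example}
For $t=3$ and $\ell=2$ we get $p_{1,0}=3/7$, $p_{2,1}=1/3$, and $p_{2,0}=p_{3,0}=p_{3,1}=1/2$. The rates are $h(3/7)$, $\frac47+\frac37h(1/3)$, and $\frac67$, and their sum is $\log7$.
\end{example}

\subsection{The EIA:DU Model: Construction and Direct Part}\label{sub:direct}
The encoder prescribes how many cells of each count are programmed. It uses the freedom in choosing these cells to reach a state whose label is the message.

\begin{lemma}\label{lem:direct}
For every admissible $\bfp$ and all large $n$, there is a zero-error EIA:DU code of length $n$ whose $j$-th rate is at least $r_j(\bfp)-O(\frac{\log n}{n})$ for all $j$. Hence $\cC_{t,\ell}\subseteq\cC_{t,\ell}^{EIA:DU,z}$.
\end{lemma}
\begin{IEEEproof}
We impose the following rule. On the $j$-th write, for each $i$, exactly $\lfloor p_{j,i}n_{j-1,i}\rfloor$ of the $n_{j-1,i}$ cells that currently have count $i$ are programmed. Such a write is legal since $p_{j,\ell}=0$. The numbers $n_{j,i}$ do not depend on which cells are chosen. They obey~\eqref{eq:Q} up to rounding, so $n_{j,i}=nQ_{j,i}+O(1)$.

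Fix $j$. For each count vector $\bfv$ to which $j-1$ writes obeying the rule can lead, let $A(\bfv)\subseteq[2]^n$ be the set of new states allowed by the rule. Distinct program vectors give distinct states. Hence all these sets have the same size, which by~\eqref{eq:stirling} is
\[
a=\prod_{i=0}^{\ell}\binom{n_{j-1,i}}{\lfloor p_{j,i}n_{j-1,i}\rfloor}=2^{\,nr_j(\bfp)+O(\log n)}.
\]
Let $M_j=\max\{1,\lfloor a/n^2\rfloor\}$. Then $M_j\ge a/(2n^2)$, so the rate is as claimed.

Give every state $\bfc\in[2]^n$ an independent uniform label $\cD_j(\bfc)\in[M_j]$. Call a pair $(\bfv,m)$ \emph{bad} if no state in $A(\bfv)$ has the label $m$. If $M_j=1$, there are no bad pairs. Otherwise $a/M_j\ge n^2$ and $M_j\le2^n$, so the expected number of bad pairs is at most
\begin{equation}\label{eq:union}
(\ell+1)^n\,M_j\,(1-1/M_j)^{a}\le(2\ell+2)^n\,e^{-n^2}<1
\end{equation}
for large $n$. Fix a labeling with no bad pair.

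Let $\cE_j(m,\bfv)$ be the lexicographically first state in $A(\bfv)$ with the label $m$, and let the decoder output the label of the state that it reads. Every write obeys the rule, and every message is decoded correctly. The remaining count vectors never occur, and on them the encoder may leave the memory unchanged.
\end{IEEEproof}

The code can be made explicit by two standard steps: the method of conditional expectations~\cite{AS16}, and the juxtaposition of short codes, which is discussed for WOM in~\cite[Sec.~1.2]{Sh14}. Since $r_j$ is continuous, it is enough to treat rational arrays.

\begin{proposition}\label{prop:poly}
Fix a rational admissible $\bfp$. For all large $N$ there is a zero-error EIA:DU code of length $N$, with rates at least $r_j(\bfp)-O(\frac{\log\log N}{\log N})$, that can be constructed, encoded, and decoded deterministically in time polynomial in $N$.
\end{proposition}
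\begin{IEEEproof}
Let $n=\lfloor\log N\rfloor$. In the proof of Lemma~\ref{lem:direct}, with $M_j>1$, choose the labels one at a time. Given the labels chosen so far, the expected number of bad pairs is $\sum(1-1/M_j)^{u(\bfv)}$. Here the sum is over the pairs $(\bfv,m)$ for which $m$ does not yet appear in $A(\bfv)$, and $u(\bfv)$ is the number of unlabeled states in $A(\bfv)$. Some value of the next label does not increase this expectation, and we take the first such value. The expectation starts below $1$ by~\eqref{eq:union}, so no bad pair remains at the end. With exact arithmetic, the tables of all $\cD_j$ and $\cE_j$ are computed in time $2^{O(n)}=N^{O(1)}$. Now use $\lfloor N/n\rfloor$ copies of this code side by side. There are still no errors, and the unused cells cost $O(n/N)$ in rate.
\end{IEEEproof}

\subsection{The EIA:DIA Model: Converse Part}\label{sub:converse}
The random history required by the converse is the history of a random cell.

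\begin{lemma}\label{lem:converse}
$\cC_{t,\ell}^{EIA:DIA,\epsilon}\subseteq\cH_{t,\ell}$.
\end{lemma}
\begin{IEEEproof}
Let $\bfR$ be achievable and let $0<\epsilon\le1/2$. Take a code with rates at least $R_j-\epsilon$ and error probabilities at most $\epsilon$. Let $S_j$ be the $j$-th message and $F_j\in[2]^n$ the program vector of the $j$-th write. The message $S_j$ is independent of $F_{<j}$, and $(F_{<j},F_j)$ determines the input of the $j$-th decoder. By Fano's inequality,
\[
\log M_j=H(S_j|F_{<j})\le H(F_j|F_{<j})+H(S_j|F_{<j},F_j)\le H(F_j|F_{<j})+h(\epsilon)+\epsilon\log M_j.
\]
Choose a cell $K\in[n]$ uniformly and independently of the messages, and let $X_j=F_{j,K}$. All writes are legal, so $X$ is a random history. Since $X_{<j}$ is a function of $(F_{<j},K)$,
\[
H(F_j|F_{<j})\le\sum_{k\in[n]}H(F_{j,k}|F_{<j})=nH(X_j|F_{<j},K)\le nH(X_j|X_{<j}).
\]
Together these give $(1-\epsilon)(R_j-\epsilon)\le H(X_j|X_{<j})+h(\epsilon)$ for all $j$. The distributions on $\cB_{t,\ell}$ form a compact set, on which the conditional entropies are continuous. A limit point of the distributions of $X$ as $\epsilon\to0$ therefore shows that $\bfR\in\cH_{t,\ell}$.
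\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:cap}.

\section{Conclusion}\label{sec:conc}
The capacity theorem for the EIA models follows from a union bound, Fano's inequality, and a coupling. Its description by random histories gives the maximum sum-rate by the chain rule, and the recursive form by conditioning on the first write. The construction needs the count vector in order to find the set $A(\bfv)$. It therefore does not apply to the models of~\cite{CHVVY22} in which the encoder sees only the current state or nothing at all, and we have not addressed those models here.

\end{document}
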